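\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}

\title{Sup-norm density deconvolution under an arbitrary error law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate a H\"older density $f$ on the real line, in sup-norm loss, from $n$ observations contaminated by additive errors with a known law $\varphi$. With no assumption on $\varphi$, we show that the minimax accuracy at confidence level $1-1/n$ has the order of a Hellinger modulus of continuity at $\sqrt{(\log n)/n}$, and that a single estimator attains it on all H\"older balls. In expected loss this estimator is minimax up to a factor $\sqrt{\log n}$. We prove that the factor cannot be improved, even for error laws whose Fourier transform is positive and lies between two negative powers. We characterize the adaptively attainable rates under a mild condition that does not involve the Fourier transform. We finally obtain explicit minimax rates, attained adaptively, for spline and lattice errors whose Fourier transform has zeros, without tail conditions on $f$. For triangular errors and smoothness $s$ the rate is $n^{-s/(4s+7)}$, with no logarithmic factor.
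\end{abstract}

\section{Introduction}

We observe independent copies $Y_1,\dots,Y_n$ of
\begin{equation}\label{model}
Y=X+\xi ,
\end{equation}
where $X$ has an unknown density $f$ on $\R$, and the error $\xi$ is independent of $X$ and has a known law $\varphi$. Thus $Y$ has density $g=f*\varphi$. We write $\Pn$ for the empirical measure of the sample and $F$ for the Fourier transform. The aim is to estimate $f$ uniformly on the whole line.

Since Carroll and Hall \cite{CH} and Fan \cite{Fan}, the difficulty of this problem has usually been described by the decay of $F[\varphi]$. For sup-norm loss the basic result is that of Lounici and Nickl \cite{LN}. If $|F[\varphi](t)|\asymp(1+|t|)^{-w}$ and the derivative of $F[\varphi]$ is suitably bounded, then the minimax risk over H\"older balls of smoothness $s$ has order $((\log n)/n)^{s/(2s+2w+1)}$, and it is attained without knowledge of $s$. They prove a corresponding result for exponential decay. Rebelles \cite{Reb} and Lepski and Willer \cite{LW1,LW2} treat anisotropic classes in several dimensions, again under a lower bound on $|F[\varphi]|$. Such a bound fails for uniform, triangular and symmetric binomial errors. Error laws whose transform has zeros were studied by Hall and Meister \cite{HM}, Belomestny and Goldenshluger \cite{BG} and Goldenshluger and Kim \cite{GK}, among others. These papers concern pointwise or $L^2$ loss, and they impose a structure on the zeros and conditions on the tails of $f$.

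It is natural to ask whether the theorem of \cite{LN} holds with no hypothesis on the errors. Given an arbitrary $\varphi$, what is the minimax rate, and does one estimator attain it on all H\"older balls? The answer depends on how the risk is measured. For bounds that hold with probability $1-1/n$, we identify the rate for every $\varphi$ and show that adaptation is always free (Theorems \ref{lower} and \ref{upper}). For expected loss, as used in \cite{LN}, adaptation can fail, and its worst-case price has order exactly $\sqrt{\log n}$ (Corollary \ref{cor} and Theorem \ref{counter}). Theorem \ref{criterion} determines the price, up to constants, for every error density with summable local suprema.

We then compute the rates for a class of errors with zeros (Theorem \ref{spline}). This also settles a point left open in \cite[Corollary 1 and the subsequent remark]{GK}. For a sum of $m$ uniform errors, they bound the pointwise risk over a H\"older ball from below by $n^{-s/(2ms+2m+1)}$, and attain this bound under an extra tail condition which they were unable to remove. We show that the rate over the full ball is $n^{-s/(2ms+4m-1)}$. The condition can therefore be removed if and only if $m=1$.

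Several of our tools are known. That the Hellinger modulus governs the estimation of one linear functional over one convex class is due to Donoho and Liu \cite{DL}; see also \cite{JN09,PW}, and \cite{DGJ} for an application to deconvolution. We select among estimators by pairwise tests, following Birg\'e \cite{Bir} and, most closely, Juditsky and Nemirovski \cite{JN22}. The between-class modulus comes from the work of Cai and Low \cite{CL} on linear functionals in Gaussian noise, and our lower bounds for adaptation follow the method of \cite{Lep,BL}. The additional work lies in localizing on the whole line, in comparing H\"older balls that are not nested (Lemma \ref{split}), in the example of Theorem \ref{counter}, and in a nonlinear estimator which removes the logarithm when the zeros are multiple.

Two limitations should be stated. The general estimators are built from minimax tests, and we make no claim that they are easy to compute. Also, for a completely arbitrary $\varphi$ we determine the minimax \emph{expected} loss only within a factor $\sqrt{\log n}$, although each of our two bounds on it is attained by some error law.

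\section{Main results}

We first fix notation. Let $F[v](t)=\int v(x)e^{-itx}\,dx$ and $v_h=h^{-1}v(\cdot/h)$. Fix an even real Schwartz function $K$ with $F[K]=1$ on $[-1,1]$ and $F[K]=0$ outside $[-2,2]$. An estimator is a jointly measurable function of the sample and of $x\in\R$, and it may use independent randomization.

\begin{definition}
For $s>0$ and continuous $v$, put
\[
\|v\|_{(s)}=\max\Bigl\{\|v\|_\infty,\ \sup_{0<h\le1}h^{-s}\|v-K_h*v\|_\infty\Bigr\}.
\]
The H\"older ball $B(s,L)$ is the set of probability densities $f$ with $\|f\|_{(s)}\le L$.
\end{definition}

This is a standard norm on $B^s_{\infty\infty}(\R)$, equivalent to the wavelet norm used in \cite{LN}. The minimax risk and the minimax quantile (cf.\ \cite{MVS}) are
\begin{align*}
R_n(s,L)&=\inf_{\tilde f}\sup_{f\in B(s,L)}E\|\tilde f-f\|_\infty,\\
R_{n,\delta}(s,L)&=\inf\Bigl\{\rho:\ \sup_{f\in B(s,L)}\Pr\{\|\tilde f-f\|_\infty>\rho\}\le\delta\ \text{ for some estimator }\tilde f\Bigr\}.
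\end{align*}

\begin{definition}
For densities $f_0,f_1$ write $g_i=f_i*\varphi$ and $H^2(f_0,f_1)=\int(\sqrt{g_0}-\sqrt{g_1})^2$. For $s\le s'$ let
\[
\omega(s,s';\eps)=\sup\bigl\{\|f_1-f_0\|_\infty:\ f_1\in B(s,1),\ f_0\in B(s',1),\ H(f_0,f_1)\le\eps\bigr\},
\]
and let $\omega(s;\eps)=\omega(s,s;\eps)$.
\end{definition}

\subsection{Minimax bounds for an arbitrary error law}

In this subsection $\varphi$ is any probability measure on $\R$. It may be singular, it need not have moments, and $F[\varphi]$ may vanish. The following benchmark comes from the usual two-point argument.

\begin{theorem}\label{lower}
For every $L>0$ there is $c=c(L)>0$ such that, for all $\varphi$, $s>0$, $n\ge17$ and $e^{-n}\le\delta\le1/n$,
\[
R_n(s,L)\ge c\,\omega\bigl(s;n^{-1/2}\bigr),\qquad
R_{n,\delta}(s,L)\ge c\,\omega\Bigl(s;\sqrt{\log(1/\delta)/n}\Bigr).
\]
\end{theorem}

The second bound is attained by an estimator that uses neither $s$ nor $L$.

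\begin{theorem}\label{upper}
For every $\varphi$, $n\ge17$ and $e^{-n}\le\delta\le1/n$, there is an estimator $\hat f_n$ such that, for all $s,L>0$,
\[
\sup_{f\in B(s,L)}\Pr\Bigl\{\|\hat f_n-f\|_\infty>C\,\omega\Bigl(s;\sqrt{\log(1/\delta)/n}\Bigr)\Bigr\}\le\delta
\]
and
\[
\sup_{f\in B(s,L)}E\|\hat f_n-f\|_\infty\le C\,\omega\Bigl(s;\sqrt{\log(1/\delta)/n}\Bigr).
\]
The constant $C$ depends only on $s$, $L$ and a number $z_\varphi$ with $\varphi([-z_\varphi,z_\varphi])\ge1/2$.
\end{theorem}

Since $\omega(s;\lambda\eps)\le2\lambda\,\omega(s;\eps)$ for $\lambda\ge1$ (Lemma \ref{scale}), the choice $\delta=1/n$ gives the following.

\begin{corollary}\label{cor}
For every $\varphi$ and all $s,L>0$,
\[
R_{n,1/n}(s,L)\asymp\omega\Bigl(s;\sqrt{(\log n)/n}\Bigr).
\]
One estimator attains this order for all $s,L$, and its maximal expected loss on $B(s,L)$ is at most $C\sqrt{\log n}\,R_n(s,L)$.
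\end{corollary}

The rates in Theorems 2--4 of \cite{LN} are special cases. Indeed, $\|g_1-g_0\|_2\le2H(f_0,f_1)$ on $B(s,1)$, so Plancherel's theorem gives, for $0<h\le1$,
\[
\omega(s;\eps)\le2h^s+\frac{C\eps}{\sqrt h\,\min_{|t|\le2/h}|F[\varphi](t)|},
\]
and it remains to optimize in $h$.

\subsection{The price of adaptation in expected loss}

Under the conditions of \cite{LN}, the factor $\sqrt{\log n}$ in Corollary \ref{cor} is not needed. In general no smaller factor will do, even for two balls.

\begin{theorem}\label{counter}
There is a continuous symmetric density $\varphi$ with $\varphi(x)\le C(1+x^2)^{-1}$ and
\[
c(1+|t|)^{-4}\le F[\varphi](t)\le C(1+|t|)^{-2},\qquad t\in\R,
\]
such that, for all $0<s<s'$ and $L>0$,
\[
\limsup_{n\to\infty}\frac1{\sqrt{\log n}}\ \inf_{\tilde f}\ \max_{\sigma\in\{s,s'\}}\ \sup_{f\in B(\sigma,L)}\frac{E\|\tilde f-f\|_\infty}{R_n(\sigma,L)}>0 .
\]
\end{theorem}

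A logarithmic price under a global loss was found by Tsybakov \cite{Tsy00} in severely ill-posed Gaussian problems. The problem in Theorem \ref{counter} is only polynomially ill-posed, and the price is caused by isolated dips of $F[\varphi]$.

We next determine which rates can be attained for a given error law. Let $J\subset(0,\infty)$ be a compact interval, let $L>0$, and let $r:J\to(0,\infty)$ be nonincreasing. The function $r$ may depend on $n$. Define
\begin{align*}
\Lambda_n(r)&=\inf_{\tilde f}\ \sup_{s\in J}\ \sup_{f\in B(s,L)}\frac{E\|\tilde f-f\|_\infty}{r(s)},\\
M_n(r)&=\sup_{s\in J}\frac{R_n(s,L)}{r(s)}+\sup_{s,s'\in J,\ s\le s'}\frac1{r(s)}\,
\omega\Biggl(s,s';\sqrt{\frac1n\log\frac{e\,r(s)}{r(s')}}\Biggr).
\end{align*}
For $r(s)=R_n(s,L)$, the number $\Lambda_n(r)$ is the price of adaptation over $J$.

\begin{condition}\label{amalgam}
The law $\varphi$ has a density, also denoted by $\varphi$, with $\sum_{k\in\Z}\sup_{[k,k+1]}\varphi<\infty$.
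\end{condition}

Every bounded density that is unimodal or compactly supported satisfies this condition, and so does the density in Theorem \ref{counter}.

\begin{theorem}\label{criterion}
Let $n\ge17$. For every $\varphi$ we have $\Lambda_n(r)\le C(L)M_n(r)$. Under Condition \ref{amalgam} we also have $\Lambda_n(r)\ge c(L,\varphi)M_n(r)$. The constants do not depend on $n$, $J$ or $r$.
\end{theorem}

\subsection{Application to error laws whose Fourier transform has zeros}

\begin{condition}\label{splinecond}
There are real polynomials $P,Q\ne0$ with $Q(it)F[\varphi](t)=P(e^{-it})$ for all $t$, and $P$ has a zero on the unit circle. We denote by $w$ the degree of $Q$, and by $m\ge1$ the largest multiplicity of such a zero.
\end{condition}

A sum of $m$ independent uniform variables on $[0,1]$ satisfies this with $w=m$, and the binomial law with parameters $m$ and $1/2$ satisfies it with $w=0$. The class also contains histogram densities with integer knots in $[0,\infty)$ and the uniform laws on $\{0,\dots,k\}$, $k\ge1$. It is closed under convolution, and under convolution with exponential or Laplace laws. Put
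\[
\alpha(s)=\begin{cases}2m(s+1),&w=0,\\ 2m(s+1)+2w-1,&w\ge1.\end{cases}
\]

\begin{theorem}\label{spline}
Assume Condition \ref{splinecond} and let $s,L>0$. Then $\omega(s;\eps)\asymp\eps^{2s/\alpha(s)}$ for $0<\eps\le1$, and the minimax risk over $B(s,L)$ at a fixed point has order $n^{-s/\alpha(s)}$. In sup-norm loss,
\[
R_n(s,L)\asymp\begin{cases}\bigl((\log n)/n\bigr)^{s/(2s+2w+1)},&\text{if $m=1$ and $w\ge1$},\\[2pt] n^{-s/\alpha(s)},&\text{otherwise}.\end{cases}
\]
Given $L$ and a compact interval $J\subset(0,\infty)$, one estimator attains these sup-norm rates for all $s\in J$.
\end{theorem}

Thus $R_n(s,L)$ has the order of $\omega(s;\sqrt{(\log n)/n})$ for uniform errors. For triangular and Bernoulli$(1/2)$ errors it has the order of $\omega(s;n^{-1/2})$, namely $n^{-s/(4s+7)}$ and $n^{-s/(2s+2)}$. In these last two cases, estimating $f$ on the whole line is no harder than estimating it at one point. For integer $s$ the densities in our lower bounds have bounded $s$th derivatives, so the rates also hold for the classical H\"older classes of \cite{GK}.

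\section{Proofs}

\subsection{Preliminary lemmas}

Write $D$ for differentiation. We use the following properties of the norm, where $0<h\le1$.
\begin{itemize}
\item[(N1)] $\|v\|_{(s)}$ is nondecreasing in $s$, and $\|\mu*v\|_{(s)}\le\|\mu\|\,\|v\|_{(s)}$ for a signed measure $\mu$ with total variation $\|\mu\|$.
\item[(N2)] If $F[v]$ is supported in $[-1/h,1/h]$, then $K_b*v=v$ for $b\le h$. Hence $\|v\|_{(s')}\le h^{s-s'}\|v\|_{(s)}$ for $s\le s'$, and $\|v\|_{(s)}\le(1+\|K\|_1)h^{-s}\|v\|_\infty$. If $h=1$, then $\|v\|_{(s)}=\|v\|_\infty$.
\item[(N3)] If $\|v\|_\infty\le a$ and $\|D^jv\|_\infty\le ah^{-j}$ for an integer $j\ge s$, then $\|v\|_{(s)}\le C_jah^{-s}$. Indeed, Taylor's formula gives $\|v-K_b*v\|_\infty\le C_ja\min\{1,(b/h)^j\}$.
\item[(N4)] $|v(x)-v(y)|\le C\|v\|_{(s)}|x-y|^{s/(s+1)}$. Indeed, comparison with $K_h*v$ bounds the left side by $\|v\|_{(s)}(2h^s+C|x-y|/h)$.
\end{itemize}

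Let $p$ be the convolution of the Fej\'er density $(1-\cos x)/(\pi x^2)$ with the standard Cauchy density. Then $F[p]$ is supported in $[-1,1]$, and
\[
\|p\|_\infty\le\tfrac12,\qquad p(x)\asymp(1+x^2)^{-1},\qquad |D^jp|\le C_jp,\qquad |K|\le Cp .
\]
For each $L$, fix a dilate $p^L=p_b$, $b\ge1$, with $\|p^L\|_\infty\le L/2$. By (N2), $p^L\in B(s,L/2)$ for every $s$.

For integrable $\Delta$ and $u\ge0$ put
\[
\Psi(\Delta,u)=\int\frac{(\Delta*\varphi)^2}{u*\varphi+|\Delta*\varphi|}.
\]
The function $(x,y)\mapsto x^2/(y+|x|)$ is convex, positively homogeneous, even in $x$ and nonincreasing in $y\ge0$. So $\Psi$ is nonincreasing in $u$, and Jensen's inequality gives
\begin{equation}\label{jensen}
\Psi(\mu*\Delta,|\mu|*u)\le\|\mu\|\,\Psi(\Delta,u).
\end{equation}
From $\frac12(g_0+|g_1-g_0|)\le(\sqrt{g_0}+\sqrt{g_1})^2\le2(g_0+g_1)\le4(g_0+|g_1-g_0|)$ we obtain, with $H=H(f_0,f_1)$,
\begin{equation}\label{psiH}
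\tfrac14\Psi(f_1-f_0,f_0)\le H^2\le2\Psi(f_1-f_0,f_0),\qquad\int\frac{(g_1-g_0)^2}{g_0+g_1}\le2H^2 .
\end{equation}
We also write $\chi^2(f_1,f_0)=\int(g_1-g_0)^2/g_0$, which is at least $H^2$.

\begin{lemma}\label{scale}
\textup{(a)} Let $s\le s'$ and $A\ge1$. Suppose that $u\ge0$, $u+\Delta\ge0$ and $\int\Delta=0$, and that $\int u$, $\|u\|_{(s')}$ and $\|u+\Delta\|_{(s)}$ are at most $A$. Then
\[
\|\Delta\|_\infty\le2\max\{A,\Psi(\Delta,u)/\eps^2\}\,\omega(s,s';\eps).
\]
In particular, for $f_1\in B(s,A)$ and $f_0\in B(s',A)$,
\begin{equation}\label{pair}
\|f_1-f_0\|_\infty\le\max\{2A,\,8H^2(f_0,f_1)/\eps^2\}\,\omega(s,s';\eps).
\end{equation}
\textup{(b)} $\omega(s;\lambda\eps)\le2\lambda\,\omega(s;\eps)$ for $\lambda\ge1$.

\noindent\textup{(c)} $c\,\eps^{2s/(s+1)}\le\omega(s;\eps)\le1$ for $\eps\le1$, with an absolute constant $c>0$.
\end{lemma}

\begin{proof}
(a) Let $1/\theta=2\max\{A,\Psi(\Delta,u)/\eps^2\}$, $f_0=\theta u+(1-\theta\int u)p$ and $f_1=f_0+\theta\Delta$. Then $f_0\in B(s',1)$, $f_1\in B(s,1)$ and $H^2(f_0,f_1)\le2\theta\Psi(\Delta,u)\le\eps^2$.

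(b) Let $f_0,f_1\in B(s,1)$ with $H(f_0,f_1)\le\lambda\eps$, and let $u=(f_0+f_1)/2$. The densities $u+(f_1-f_0)/(2\lambda)$ and $u$ lie in $B(s,1)$. By \eqref{psiH}, their $\chi^2$-divergence is at most $\eps^2$.

(c) Let $h=\eps^{2/(s+1)}$ and $\theta=c'\eps^2$, with $c'$ a small absolute constant. By (N2), the densities $(1-\theta)p+\theta p_h(\cdot-y)$, $y\in\R$, lie in $B(s,1)$. Any two of them satisfy $H^2\le2\theta\le\eps^2$. Their distance tends to $c'h^s\|p\|_\infty$ as the shifts move apart. The upper bound is trivial.
\end{proof}

The next lemma is a constrained risk inequality of the kind used in \cite{Lep,BL}.

\begin{lemma}\label{constrained}
Suppose that $n\chi^2(f_1,f_0)\le\nu/2$. If an estimator has expected sup-norm loss $\rho_i$ at $f_i$, then $\max\{\rho_1,e^\nu\rho_0\}\ge\|f_1-f_0\|_\infty/8$.
\end{lemma}

\begin{proof}
Suppose not. By Markov's inequality, the event $\{\|\tilde f-f_0\|_\infty\ge\|f_1-f_0\|_\infty/2\}$ has probability less than $e^{-\nu}/4$ under $f_0$, and at least $1/2$ under $f_1$. The Kullback--Leibler divergence between the two laws of the sample then exceeds $\frac12\log(4e^\nu)-\log2=\nu/2$. But it is at most $n\chi^2(f_1,f_0)$.
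\end{proof}

We shall use the Le Cam--Birg\'e theorem on tests (\cite[Chapter 16]{LeCam}, \cite[Appendix D]{GV}) in the following form. \emph{If two convex sets of densities satisfy $H(f_0,f_1)\ge\eps$ for all $f_0$ in the first and all $f_1$ in the second, then there is a nonrandomized test between them, based on $k$ observations, whose error probabilities are all at most $2e^{-k\eps^2/2}$.} The factor $2$ comes from rounding a randomized test. If one of the sets is empty, the test chooses the other.

The following selection rule adapts those of \cite{Bir,JN22}. It allows a different confidence level for each pair of classes.

\begin{lemma}\label{select}
Let $(\mathcal F_i)$ be a finite family of convex sets of densities. Let $\beta_i>0$ and $\nu_{ij}=\nu_{ji}\ge1$. Assume that, for $i\ne j$, $f_0\in\mathcal F_i$ and $f_1\in\mathcal F_j$,
\begin{equation}\label{sep}
\|f_1-f_0\|_\infty\le(\beta_i\vee\beta_j)\bigl(1+nH^2(f_0,f_1)/\nu_{ij}\bigr).
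\end{equation}
Let $\tilde f_i$ be bounded estimators which take countably many values and depend only on the first $\lfloor n/2\rfloor$ observations. Then one can select $\hat f$ among them so that, for every $i$ and every $f\in\mathcal F_i$,
\[
\|\hat f-f\|_\infty\le4\|\tilde f_i-f\|_\infty+100\beta_i+Z,
\]
where $Z\ge0$, $\Pr\{Z>0\}\le\sum_{j\ne i}e^{-5\nu_{ij}}$ and $EZ\le100\sum_{j\ne i}(\beta_i\vee\beta_j)e^{-5\nu_{ij}}$.
\end{lemma}

\begin{proof}
Condition on the first $\lfloor n/2\rfloor$ observations. Put $d_{ij}=\|\tilde f_i-\tilde f_j\|_\infty$ and $x_{ij}=d_{ij}/(\beta_i\vee\beta_j)$. We assign a winner to each pair $\{i,j\}$. If $x_{ij}\le100$, the index with the smaller $\beta$ wins, with ties broken by a fixed order. If $x_{ij}>100$, the winner is decided by testing the convex sets
\[
\{f\in\mathcal F_i:\|f-\tilde f_i\|_\infty\le d_{ij}/3\}\quad\text{and}\quad\{f\in\mathcal F_j:\|f-\tilde f_j\|_\infty\le d_{ij}/3\}
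\]
on the remaining observations. By \eqref{sep}, we have $nH^2\ge\nu_{ij}(x_{ij}/3-1)\ge\nu_{ij}x_{ij}/4$ between these sets. The error probabilities are thus at most $\pi_{ij}=2e^{-\nu_{ij}x_{ij}/16}$. Since $x_{ij}>100$,
\[
\pi_{ij}\le e^{-5\nu_{ij}},\qquad d_{ij}\pi_{ij}\le100(\beta_i\vee\beta_j)e^{-5\nu_{ij}}.
\]

Let $d_i^*=\max\{d_{ij}:j\text{ beats }i\}$, with $\max\emptyset=0$. Let $\hat\imath$ minimize $d^*_i$, and put $\hat f=\tilde f_{\hat\imath}$. If $\hat\imath\ne i$, one of the two beats the other, so $d_{i\hat\imath}\le d_i^*\vee d^*_{\hat\imath}=d_i^*$.

For $f\in\mathcal F_i$, let $Z$ be the sum of the $d_{ij}$ over those $j$ which beat $i$ in a test although $\|f-\tilde f_i\|_\infty\le d_{ij}/3$. Each such test has made an error, which gives the bounds on $Z$. Finally, $d^*_i\le100\beta_i+3\|\tilde f_i-f\|_\infty+Z$.
\end{proof}

To adapt over unbounded ranges of $s$ and $L$, we need \eqref{sep} with a constant $\beta_i$ that does not depend on the competing ball. The next lemma provides this.

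\begin{lemma}\label{split}
There are constants $C_\ell$, $\ell=1,2,\dots$, independent of $\varphi$, with the following property. If $s\le\ell$, $s'\le\ell'$, $f_1\in B(s,\ell)$ and $f_0\in B(s',\ell')$, then for all $\eps>0$,
\[
\|f_1-f_0\|_\infty\le\bigl(C_\ell\,\omega(s;\eps)+C_{\ell'}\,\omega(s';\eps)\bigr)\bigl(1+H^2(f_0,f_1)/\eps^2\bigr).
\]
\end{lemma}

\begin{proof}
By symmetry, let $s\le s'$. If $s=s'$ or $\ell'\le\ell$, one ball contains the other and \eqref{pair} applies. Otherwise define $h\in(0,1)$ by $h^{s'-s}=1/\ell'$. Put $\Delta=f_0-f_1$, so that $\Psi(\Delta,f_1)\le4H^2$. We bound the low and high frequencies of $\Delta$ separately.

For $K_h*\Delta$, take $u=Cp_h*(f_0+f_1)\ge|K_h|*(f_0+f_1)$. By (N1) and (N2), the norms $\|u\|_{(s')}$ and $\|K_h*\Delta\|_{(s')}$ are at most $C(2/h)^{s'-s}\ell'\le C2^{\ell'}\ell'^2$. By \eqref{jensen}, $\Psi(K_h*\Delta,u)\le CH^2$. Lemma \ref{scale}(a) now gives
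\[
\|K_h*\Delta\|_\infty\le C_{\ell'}\,\omega(s';\eps)(1+H^2/\eps^2).
\]

For $\Delta-K_h*\Delta$, put $v=f_0-K_h*f_0$. Then $\|v\|_\infty\le\ell'h^{s'}=h^s$, and for $b\le1$,
\[
\|v-K_b*v\|_\infty\le C\min\{h^s,\ell'b^{s'}\}\le Cb^s .
\]
Hence $\|v\|_{(s)}\le C$ and $\|\Delta-K_h*\Delta\|_{(s)}\le C\ell$. To dominate the negative part of $v$, let
\[
q=p_h*f_0,\qquad \bar q=\frac{h^sq}{h^s+q}\ge\frac12\min\{h^s,q\}.
\]
Then $-v\le\min\{h^s,Cq\}\le C\bar q$ and $\int\bar q\le1$. Since $|D^jq|\le C_jh^{-j}q$ for all $j$, the chain rule gives $|D^j\bar q|\le C_jh^{s-j}$. By (N3), $\|\bar q\|_{(s)}$ is bounded in terms of $\ell$ alone.

Take $u=C(\bar q+f_1+p_h*f_1)$, with $C$ a large absolute constant. Then $u+\Delta-K_h*\Delta\ge0$. Also $u\ge f_1+|K_h|*f_1$, so $\Psi(\Delta-K_h*\Delta,u)\le CH^2$ by \eqref{jensen}. Lemma \ref{scale}(a) gives $\|\Delta-K_h*\Delta\|_\infty\le C_\ell\,\omega(s;\eps)(1+H^2/\eps^2)$.
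\end{proof}

\subsection{Proof of Theorem \ref{lower}}

For $\eps\le1$, take $f_0,f_1\in B(s,1)$ with $H(f_0,f_1)\le\eps$ and $\|f_1-f_0\|_\infty\ge\omega(s;\eps)/2$. Replace $f_i$ by $\theta f_i+(1-\theta)p^L\in B(s,L)$, where $\theta=(L\wedge1)/2$. This does not increase $H$. By Le Cam's two-point inequality \cite[Chapter 2]{Tsy}, every estimator has, at one of the two densities, loss at least $\theta\omega(s;\eps)/4$ with probability at least
\[
\tfrac14(1-\eps^2/2)^{2n}\ge\tfrac14e^{-2n\eps^2}.
\]
The choice $\eps^2=1/n$ gives the first bound. For $\eps^2=\log(1/\delta)/(4n)$, the probability is at least $\sqrt\delta/4>\delta$. Lemma \ref{scale}(b) then gives the second bound. \qed

\subsection{Proof of Theorem \ref{upper}}

Put $\nu=\log(1/\delta)\in[\log n,n]$ and $\eps^2=\nu/n$. For integers $1\le\ell\le n$ and $k\ge0$, let
\[
I_{\ell k}=\{s\in[1/\ell,\ell]:2^{-k-1}<\omega(s;\eps)\le2^{-k}\},\qquad\mathcal F_{\ell k}=\bigcup_{s\in I_{\ell k}}B(s,\ell).
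\]
We keep only the nonempty classes. Each is convex, being a nested union of convex sets. By Lemma \ref{scale}(c) we have $2^{-k}\ge c/n$, so there are at most $Cn\log n$ classes.

We first construct an estimator $\tilde f_{\ell k}$ for a single class. Split the first $\lfloor n/2\rfloor$ observations into two groups, each of size at least $n/5$. Let $f\in B(s,\ell)$ with $s\in I_{\ell k}$. Below, $C$ may depend on $\ell$ and $z_\varphi$.

\emph{Localization.} Call an interval $[i,i+1)$, $i\in\Z$, heavy if it has $f$-mass at least $40\eps^2$. An observation falls within distance $z_\varphi$ of a given heavy interval with probability at least $20\eps^2$. There are at most $n$ heavy intervals. So, outside an event of probability $ne^{-4\nu}\le\delta^3$, every heavy interval is within $z_\varphi$ of an observation of the first group.

Let $\mathcal X$ be the set of points within $z_\varphi+2$ of the first group. Outside the above event, $\int_{x-1}^{x+1}f\le120\eps^2$ for all $x\notin\mathcal X$. Take $h=\eps^{2/(s+1)}$, and note that $|K_h(y)|\le Ch^s$ for $|y|\ge1$. Lemma \ref{scale}(c) yields
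\begin{equation}\label{outside}
f(x)\le\ell h^s+|K_h|*f(x)\le C(h^s+\eps^2/h)\le C2^{-k},\qquad x\notin\mathcal X .
\end{equation}

\emph{Estimation on a grid.} Let $\Gamma=80(\ell+7)$ and $\rho=\Gamma2^{-k}$. For each $x\in\mathcal X\cap n^{-\ell-1}\Z$ and each level $y\in\rho\Z\cap[0,\ell]$, use the second group to test
\[
\{v\in\mathcal F_{\ell k}:v(x)\le y\}\quad\text{against}\quad\{v\in\mathcal F_{\ell k}:v(x)\ge y+\rho\}.
\]
Any two elements of $\mathcal F_{\ell k}$ lie in a common ball $B(\sigma,\ell)$ with $\sigma\in I_{\ell k}$. As $\Gamma>2\ell$, \eqref{pair} shows that $H^2\ge\Gamma\eps^2/8$ between the two hypotheses. Each test therefore errs with probability at most $2\delta^{\ell+7}$. There are at most $Cn^{\ell+3}$ tests.

Define $\tilde f_{\ell k}(x)$ as $\rho$ times the number of levels at which the second hypothesis is chosen, truncated at $\ell$. If no test errs, this number lies between $\lfloor f(x)/\rho\rfloor$ and $\lceil f(x)/\rho\rceil$. Set $\tilde f_{\ell k}=0$ at the other points of $n^{-\ell-1}\Z$, and interpolate linearly. By (N4), $f$ varies by at most $C/n$ between neighbouring grid points. Together with \eqref{outside}, this gives
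\[
\sup_{f\in\mathcal F_{\ell k}}\Pr\{\|\tilde f_{\ell k}-f\|_\infty>C2^{-k}\}\le C\delta^3 .
\]

\emph{Selection.} By Lemma \ref{split}, \eqref{sep} holds with $\beta_{\ell k}=2C_\ell2^{-k}$ and all $\nu_{ij}=\nu$. Let $\hat f_n$ be given by Lemma \ref{select}. Then $\Pr\{Z>0\}\le Cn(\log n)\delta^5\le C\delta^3$. Given $s$ and $L$, take $\ell=\lceil\max\{s,1/s,L\}\rceil$. For $n\ge\ell$ we obtain
\[
\sup_{f\in B(s,L)}\Pr\{\|\hat f_n-f\|_\infty>C\omega(s;\eps)\}\le C\delta^3 .
\]
The loss never exceeds $n+L$, and $\omega(s;\eps)\ge c/n$. Both assertions follow for $n\ge n_0(\ell,z_\varphi)$. For smaller $n$ they follow from the same deterministic bound after enlarging $C$. \qed

\subsection{Proof of Theorem \ref{counter}}

Let $\mathcal T=\{2^{2^j}:j\ge1\}$. Put $a_0=1$ and, for $l\ge1$,
\[
a_l=a_{-l}=\begin{cases}T^{-4}/4,&\text{if $|l-T|\le1$ for some $T\in\mathcal T$},\\ l^{-2}/4,&\text{otherwise}.\end{cases}
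\]
Since $\sum_{l\ne0}a_l\le\pi^2/12<1$, the function
\[
\varphi(x)=\frac{1-\cos x}{\pi x^2}\sum_{l\in\Z}a_le^{ilx}
\]
is nonnegative. Its Fourier transform is the piecewise linear interpolation of $(a_l)$. So $\varphi$ is a density with the stated bounds.

Fix $s<s'$ and $L$, and put $\eta=\min\{1,s'-s\}$. Let $T\in\mathcal T$ be large and let $n=\lceil T^{2s+8}\log T\rceil$. The estimator $F^{-1}[F[K_h]F[\Pn]/F[\varphi]]$ has mean $K_h*f$, and $E|F[\Pn](t)-F[g](t)|\le n^{-1/2}$. Hence
\[
R_n(\sigma,L)\le Lh^\sigma+\frac C{\sqrt n}\int_{|t|\le2/h}\frac{dt}{F[\varphi](t)} .
\]
The neighbours of $T$ in $\mathcal T$ are $\sqrt T$ and $T^2$. The integral is therefore $O(T^4)$ for $1/h=T(\log T)^{1/(2s)}$, and $O(T^3)$ for $1/h=T/4$. These two choices give, respectively,
\begin{equation}\label{tworisks}
R_n(s,L)\le CT^{-s}(\log T)^{-1/2},\qquad R_n(s',L)\le CT^{-s-\eta}.
\end{equation}

Now let $f_0=p^L\in B(s',L)$ and $f_1(x)=p^L(x)(1+\theta T^{-s}\cos Tx)$. The transform of $f_1-f_0$ is supported in $\pm[T-1,T+1]$. By (N2), $f_1\in B(s,L)$ for a small constant $\theta>0$. On that support $F[\varphi]$ is constant, so $g_1-g_0=T^{-4}(f_1-f_0)/4$. Also $g_0\ge cf_0$, because $f_0(x)\asymp(1+x^2)^{-1}$. Thus
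\[
n\chi^2(f_1,f_0)\le C\theta^2nT^{-2s-8}\le(\eta/4)\log T
\]
for small $\theta$.

Suppose that an estimator is within a factor $\Lambda$ of the minimax risk on both balls. Lemma \ref{constrained} with $\nu=(\eta/2)\log T$, together with \eqref{tworisks}, gives
\[
\Lambda\max\bigl\{T^{-s}(\log T)^{-1/2},\,T^{-s-\eta/2}\bigr\}\ge cT^{-s}.
\]
Hence $\Lambda\ge c\sqrt{\log T}\ge c'\sqrt{\log n}$ for all large $T\in\mathcal T$. \qed

\subsection{Proof of Theorem \ref{criterion}}

\emph{Upper bound.} Let $n'=\lfloor n/2\rfloor$. We first show that
\begin{equation}\label{compare}
R_{n'}(s,2L)\le C(L)R_n(s,L),\qquad R_{n'}(\sigma,L)\le\lim_{s\downarrow\sigma}R_{n'}(s,2L).
\end{equation}
If $f\in B(s,2L)$, then $\bar f=f/4+3p^L/4\in B(s,L)$. From $n'$ observations of $f*\varphi$ we can simulate $n$ observations of $\bar f*\varphi$, unless a binomial variable with parameters $n$ and $1/4$ exceeds $n/2$. This has probability at most $e^{-n/8}$, and in that case we return $0$. Hence $R_{n'}(s,2L)\le4R_n(s,L)+2Le^{-n/8}$. Since $R_n(s,L)\ge c(L)/n$ by Theorem \ref{lower} and Lemma \ref{scale}(c), the first inequality follows.

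If $f\in B(\sigma,L)$ and $h$ is fixed, then $p_h*f\in B(s,2L)$ for all $s$ close enough to $\sigma$, by (N2). Observations of $p_h*f*\varphi$ can be simulated by adding noise. By (N4), $\|p_h*f-f\|_\infty\to0$ as $h\to0$, uniformly on $B(\sigma,L)$. This proves the second inequality.

Write $M=M_n(r)$. For $k\in\Z$ let
\[
I_k=\{s\in J:2^{-k-1}<r(s)\le2^{-k}\},\qquad\mathcal F_k=\bigcup_{s\in I_k}B(s,L).
\]
Only finitely many of these convex sets are nonempty. By \eqref{compare} with $\sigma=\inf I_k$, there is an estimator $\tilde f_k$, based on $n'$ observations, with risk at most $C(L)M2^{-k}$ on $\mathcal F_k$. The set $\mathcal F_k\subset C_0(\R)$ is separable. Projecting approximately onto a countable dense subset, we may assume that $\tilde f_k$ takes countably many values, at the cost of a constant factor.

Let $k<k'$, $s\in I_k$ and $s'\in I_{k'}$. Then $s<s'$ and $\log(er(s)/r(s'))\ge(k'-k)/2$. By \eqref{pair} and the definition of $M$, \eqref{sep} holds with $\beta_k=16(L\vee1)M2^{-k}$ and $\nu_{kk'}=|k-k'|$. The estimator of Lemma \ref{select} therefore has risk on $\mathcal F_k$ at most
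\[
C(L)M2^{-k}\Bigl(1+\sum_{j\ge1}2^je^{-5j}\Bigr).
\]

\emph{Lower bound.} Clearly $R_n(s,L)\le\Lambda_n(r)r(s)$. The function $p*\varphi$ is continuous and positive. Under Condition \ref{amalgam},
\[
G=\frac1{\min_{[0,1]}p*\varphi}\sum_{k\in\Z}\Bigl(\sup_{[k,k+1]}\varphi\Bigr)p(\cdot-k)
\]
is integrable, $F[G]$ is supported in $[-1,1]$, and $G*\varphi\ge\varphi$.

Let $s\le s'$ in $J$ and $\nu=\log(er(s)/r(s'))$. Take $f_1\in B(s,1)$ and $f_0\in B(s',1)$ with $nH^2(f_0,f_1)\le\nu$. Put $A=1+2\|G\|_1$, $\theta=(L\wedge1)/(4A)$ and
\[
\bar f_i=\theta\bigl(f_i+G*(f_0+f_1)\bigr)+(1-\theta A)p^L .
\]
By (N2), $\bar f_1\in B(s,L)$ and $\bar f_0\in B(s',L)$. Since $\bar f_0*\varphi\ge\theta(g_0+g_1)$, \eqref{psiH} gives $n\chi^2(\bar f_1,\bar f_0)\le2\theta\nu\le\nu/2$. Lemma \ref{constrained} yields $\theta\|f_1-f_0\|_\infty\le8e\Lambda_n(r)r(s)$. Taking the supremum over $f_0,f_1$ completes the proof. \qed

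\subsection{Proof of Theorem \ref{spline}}

Throughout, $s\in J$, and constants may depend on $\varphi$, $J$ and $L$. Let $\tau v=v(\cdot-1)$. Condition \ref{splinecond} says that $Q(D)\varphi=P(\tau)\delta_0$ in the sense of distributions. If $w=0$, then $\varphi$ is supported on finitely many integers. If $w\ge1$, then $\varphi$ has a locally bounded density which is an exponential polynomial near $+\infty$ and near $-\infty$. Being integrable, it decays exponentially. Hence, for every density $f$,
\begin{equation}\label{periodic}
\sup_x\sum_{k\in\Z}g(x+k)\le C\qquad\text{if }w\ge1 .
\end{equation}

\subsubsection{An approximate inverse}

As in \cite{BG,GK}, we invert $P$ by a finite series. We taper the series so that the remainder has small coefficients.

\begin{lemma}\label{inverse}
For every integer $N\ge1$ there are real Laurent polynomials $c(z)=\sum c_kz^k$ and $e(z)=\sum e_kz^k$, with coefficients supported in $|k|\le C_0N$, such that
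\[
Pc=1-e,\qquad\max_k|e_k|\le C/N .
\]
Moreover, $(c_k)$ is a sum of at most $C$ finitely supported sequences $(\zeta^kv_k)$ with $|\zeta|=1$ and $\sum_k|v_k-v_{k-1}|\le CN^{m-1}$.
\end{lemma}

\begin{proof}
Expand $1/P(z)=\sum_{\zeta,l}a_{\zeta l}(1-\zeta z)^{-l}+c^0(z)$ in partial fractions, where $|\zeta|=1$, $l\le m$, and $c^0$ has no pole on the unit circle. Let
\[
q(z)=\sum_{k=0}^{N-1}(1-k/N)z^k,\qquad\mu(z)=\frac1N\sum_{k=1}^Nz^k,
\]
so that $(1-z)q=1-\mu$. Define $c$ by replacing each $(1-\zeta z)^{-l}$ by $q(\zeta z)^l$, and by truncating the Laurent series of $c^0$ on the circle to $|k|\le N$. The coefficients of $q$ have total variation $2$ and sum at most $N$, so those of $q^l$ have total variation at most $2N^{l-1}$.

The truncation contributes exponentially small coefficients to $e=1-Pc$. The other contributions are
\[
a_{\zeta l}\,\frac{P(z)}{(1-\zeta z)^l}\,\bigl[1-(1-\mu(\zeta z))^l\bigr].
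\]
Here the quotient is a fixed polynomial, and the coefficients of the bracket are bounded by $2^l/N$. Finally, take real parts of all coefficients.
\end{proof}

For a fixed smooth $\kappa$ supported in $[-2,2]$ and $0<b\le1$, put $V=V^\kappa_{b,N}=c(\tau)Q(D)\kappa_b$. For every density $f$,
\begin{equation}\label{mean}
V*g=\kappa_b*f-e(\tau)\kappa_b*f,\qquad\|e(\tau)\kappa_b*f\|_\infty\le\frac C{Nb}.
\end{equation}
Also $|V|\le CN^{m-1}b^{-w-1}$, and $V$ vanishes outside $\Z+[-2b,2b]$. Define
\[
\sigma(b,N)=\frac{N^{m-1}}{\sqrt n}\times\begin{cases}b^{-1},&w=0,\\ b^{-w-1/2},&w\ge1.\end{cases}
\]
Using \eqref{periodic} when $w\ge1$, and then the Cauchy--Schwarz inequality, we get
\begin{equation}\label{var}
\|V^2*g\|_\infty\le Cn\sigma^2(b,N),\qquad\|V*(g_1-g_0)\|_\infty\le C\sigma(b,N)\sqrt n\,H(f_0,f_1).
\end{equation}

\begin{lemma}\label{moment}
If $w=0$, then $E\|V*\Pn-V*g\|_\infty\le C\sigma(b,N)$. If $w\ge1$, $nb\ge1$ and $q\ge2$, then for every interval $I$ of length at most $b$,
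\[
\Bigl(E\sup_{x\in I+\Z}|V*\Pn(x)-V*g(x)|^q\Bigr)^{1/q}\le C_q\,\sigma(b,N).
\]
\end{lemma}

\begin{proof}
Write each sequence $(v_k)$ of Lemma \ref{inverse} as a sum of its increments, and $Q(D)\kappa_b$ as an integral of its derivative. This represents $y\mapsto V(x-y)$ as a mixture, with a complex mixing measure of total variation at most $CN^{m-1}b^{-w-1}$, of the functions
\[
y\mapsto\sum_{k\ge j}\zeta^k1\{y+k\in I'\},
\]
where $j\in\Z$ and $I'\subset[x-2b,x+2b]$ is an interval. After cutting $I'$ into at most five pieces, we may assume that $I'\subset[i,i+1)$ for an integer $i$. The function then equals
\[
\zeta^i\,\zeta^{-\lfloor y\rfloor}\,1\{\lfloor y\rfloor\le i-j,\ y-\lfloor y\rfloor\in I'-i\}.
\]
Apart from the constant $\zeta^i$, this is a fixed unimodular function times the indicator of a set from a fixed Vapnik--Chervonenkis class.

For such a class with envelope $U$, the supremum of the centred empirical means has $L^q$-norm at most
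\[
C_q\bigl(n^{-1/2}\|U(Y)\|_{L^2}+n^{-1+1/q}\|U(Y)\|_{L^q}\bigr),
\]
by \cite[Theorems 2.14.1 and 2.14.5]{VW}. For $w=0$, take $U=1$ and $q=2$. For $w\ge1$, take for $U$ the indicator of $I+[-2b,2b]+\Z$. This set has probability at most $Cb$ by \eqref{periodic}, so the bound is at most $C_q\sqrt{b/n}$ when $nb\ge1$.
\end{proof}

From now on $\kappa$ denotes a smooth kernel supported in $[-1,1]$, with $\int\kappa=1$ and vanishing moments of orders $1,\dots,j$, where $j>\max J$. We have the standard bound $\|f-\kappa_h*f\|_\infty\le C\|f\|_{(s)}h^s$. We also fix a smooth $\vartheta$ with $1_{[-1,1]}\le\vartheta\le1_{[-2,2]}$. Given $h$, we always put $N=\lceil h^{-1-s}\rceil$. Then
\begin{equation}\label{balance}
1/(Nh)\asymp h^s,\qquad\sqrt n\,\sigma(h,N)\asymp h^{s-\alpha(s)/2}.
\end{equation}

\subsubsection{The modulus and the lower bounds}

By \eqref{mean}, \eqref{var} and \eqref{balance}, $\omega(s;h^{\alpha(s)/2})\le Ch^s$. For the converse we may assume that $h$ is small. Let $\psi\ne0$ be smooth and supported in $[-1,1]$, with $\int\psi=0$. Choose $|\zeta|=1$ such that $(1-\zeta z)^m$ divides $P(z)$. Put $d_k=\operatorname{Re}(\zeta^k)\vartheta(k/N)$ and
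\[
\Delta=h^{s+w}Q(D)\sum_kd_k\,\psi\Bigl(\frac{\cdot-k}h\Bigr),\qquad
u=p_N+C_1h^s\sum_{|k|\le C_1N}\vartheta\Bigl(\frac{\cdot-k}h\Bigr),
\]
with $C_1$ a large constant. Then $\|\Delta\|_\infty\ge ch^s$, $|\Delta|\le u$ and $\int\Delta=0$. The quantities $\int u$, $\|u\|_{(s)}$ and $\|\Delta\|_{(s)}$ are bounded, by (N2) and (N3). Moreover,
\[
\Delta*\varphi=h^{s+w}\sum_k(P(\tau)d)_k\,\psi\Bigl(\frac{\cdot-k}h\Bigr).
\]
The operator $1-\zeta\tau$ maps $(\zeta^kv_k)$ to $(\zeta^k(v_k-v_{k-1}))$. Hence $|(P(\tau)d)_k|\le CN^{-m}$. The support of $\Delta*\varphi$ has measure at most $CNh$. On this support $u*\varphi\ge c/N$, and $u*\varphi\ge h^s$ if $w=0$. Therefore
\[
\Psi(\Delta,u)\le Ch^{2s+2w}N^{-2m}\,Nh\times\begin{cases}h^{-s},&w=0,\\ N,&w\ge1,\end{cases}
\]
which is at most $Ch^{\alpha(s)}$ in both cases. Lemma \ref{scale}(a) gives $\omega(s;h^{\alpha(s)/2})\ge ch^s$.

Theorem \ref{lower} now yields $R_n(s,L)\ge cn^{-s/\alpha(s)}$. After a translation, the same two-point argument applies at any fixed point. The matching pointwise upper bound is attained by $V^\kappa_{h,N}*\Pn$ with $h=n^{-1/\alpha(s)}$, by \eqref{mean}, \eqref{var} and \eqref{balance}.

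Let $m=1$ and $w\ge1$, so that $\alpha(s)=2s+2w+1$. Take $h=((\log n)/n)^{1/\alpha(s)}$ and
\[
f_0=p^L,\qquad f_i=p^L+\theta h^{s+w}Q(D)\psi\Bigl(\frac{\cdot-2ih}h\Bigr),\quad1\le i\le1/h .
\]
For small $\theta$ and large $n$, these densities lie in $B(s,L)$, are $c\theta h^s$-separated, and satisfy
\[
n\chi^2(f_i,f_0)\le C\theta^2nh^{2s+2w+1}\le\tfrac1{16}\log\lfloor1/h\rfloor .
\]
Fano's method \cite[Theorem 2.5]{Tsy} gives $R_n(s,L)\ge ch^s$, as in \cite{LN}. Theorem \ref{upper} supplies an adaptive estimator with this rate. This settles the case $m=1$, $w\ge1$.

\subsubsection{Upper bounds without the logarithm}

In the remaining cases put $h=n^{-1/\alpha(s)}$ and $r=r(s)=h^s$, so that $\sigma(h,N)\asymp r$. If $w=0$, then $V^\kappa_{h,N}*\Pn$ has sup-norm risk at most $Cr$, by \eqref{mean} and Lemma \ref{moment}.

Let $w\ge1$ and $m\ge2$. The remainder in \eqref{mean} is large at $x$ only if $f$ has much mass near $x+\Z$, and this can happen only for few values of $x$ modulo $1$. At all other points a shorter series suffices, and it has a smaller variance. We therefore estimate this mass and use it to choose the length of the series.

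Put $\gamma=1/(4m)$. For $1\le A\le1/h$ define
\[
W_A(x)=W_A(x;f)=\sum_{|k|\le C_0N}\int\vartheta\Bigl(\frac{x-k-y}{Ah}\Bigr)f(y)\,dy\le5,
\]
and the kernels
\[
V_A=V^\kappa_{h,\lceil NA^{-\gamma}\rceil},\qquad U_A=Ah\sum_{|k|\le C_0N}\tau^kV^\vartheta_{Ah,\lceil NA^\gamma\rceil}.
\]
For $f\in B(s,L)$, Lemma \ref{inverse} and \eqref{mean} give
\begin{equation}\label{biases}
|V_A*g(x)-f(x)|\le Cr\bigl(1+A^\gamma W_A(x)\bigr),\qquad\|U_A*g-W_A\|_\infty\le C_2A^{-\gamma}.
\end{equation}
Since $m\ge2$ and $w\ge1$, the stochastic errors of $V_A$ and $U_A$ have the respective sizes
\begin{equation}\label{sizes}
\begin{split}
\sigma(h,\lceil NA^{-\gamma}\rceil)&\le CrA^{-\gamma},\\
AhN\,\sigma(Ah,\lceil NA^\gamma\rceil)&\le CA^{1/2-w+\gamma(m-1)}\le CA^{-\gamma-1/4}.
\end{split}
\end{equation}

Let $A$ range over the powers of two in $[1,1/h]$, and let $A_{\max}$ be the largest of them. Let $A(x)$ be the largest $A$ with $U_A*\Pn(x)\le(C_2+2)A^{-\gamma}$, and let $A(x)=1$ if there is none. The estimator is
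\[
\tilde f(x)=V_{A(x)}*\Pn(x).
\]

To analyse it, introduce the nonrandom sets
\[
S_{A_{\max}}=\R,\qquad S_A=\{x:W_{2A}(x)>(2A)^{-\gamma}\}\quad(A<A_{\max}).
\]
We have $W_{2A}(x)\le5\Pr\{\operatorname{dist}(X-x,\Z)\le4Ah\}$. So a subset of $S_A$ which is $Ah$-separated modulo $1$ has at most $CA^\gamma$ points. It follows that $S_A$ is covered by at most $CA^2$ sets $I+\Z$, with $I$ an interval of length $h$. This also holds for $A_{\max}$.

Call $A$ bad if $\sup_{S_A}|U_A*\Pn-U_A*g|>A^{-\gamma}$. Let $A_*$ be the largest bad $A$, and let $A_*=1$ if there is none. Put $\eta(A,A')=\sup_{S_{A'}}|V_A*\Pn-V_A*g|$. Apply Lemma \ref{moment} with $q=16m\ge32$, sum over the cover, and use \eqref{sizes} and Markov's inequality. This gives
\begin{equation}\label{moments}
\Pr\{A_*=A\}\le CA^{2-q/4}\le CA^{-6},\qquad\bigl(E\eta(A,A')^q\bigr)^{1/q}\le CrA^{-\gamma}(A')^{\gamma/2}.
\end{equation}

We claim that $x\in S_A$ for all $A\ge A(x)\vee A_*$. This holds for $A_{\max}$. Suppose that $x\in S_A$ and $A>A(x)\vee A_*$. Then $U_A*\Pn(x)>(C_2+2)A^{-\gamma}$ and $A$ is not bad, so $W_A(x)>A^{-\gamma}$ by \eqref{biases}. Thus $x\in S_{A/2}$, and the claim follows by downward induction.

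If $A=A(x)>A_*$, then $x\in S_A$ and $A$ is not bad. Hence $W_A(x)\le(2C_2+3)A^{-\gamma}$, and \eqref{biases} gives $|\tilde f(x)-f(x)|\le Cr+\eta(A,A)$. If $A=A(x)\le A_*$, then $x\in S_{A_*}$, and $|\tilde f(x)-f(x)|\le CrA_*^\gamma+\eta(A,A_*)$. Consequently
\[
\|\tilde f-f\|_\infty\le CrA_*^\gamma+\sum_A\eta(A,A)+\sum_{A\le A'}\eta(A,A')1\{A_*=A'\}.
\]
By \eqref{moments} and the Cauchy--Schwarz inequality, the expectation is at most
\[
Cr\Bigl(\sum_AA^{\gamma-6}+\sum_AA^{-\gamma/2}+\sum_{A,A'}A^{-\gamma}(A')^{\gamma/2-3}\Bigr)\le Cr,
\]
because the sums run over powers of two. Thus $R_n(s,L)\le Cr(s)$, uniformly in $s\in J$.

\subsubsection{Adaptation}

The function $r(s)=n^{-s/\alpha(s)}$ is nonincreasing. By Theorem \ref{criterion}, it remains to bound the second term of $M_n(r)$. Let $s\le s'$ in $J$, and let $h,N,r$ be as above, for the index $s$. Put
\[
\lambda=h^{-(s'-s)/(s'+1)}\in[1,1/h],\qquad\nu=\log\frac{e\,r(s)}{r(s')}\le C(1+\log\lambda).
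\]
Take $f_1\in B(s,1)$ and $f_0\in B(s',1)$ with $nH^2(f_0,f_1)\le\nu$. We must show that $\|f_1-f_0\|_\infty\le Cr$.

The smoother density cannot concentrate near a lattice. Indeed, with $b=\lambda h$ we have $f_0\le b^{s'}+|K_b|*f_0$ and $\sum_k|K_b|*f_0(x+k)\le C/b$. Hence, for $1\le A\le1/h$,
\begin{equation}\label{thin}
W_A(x;f_0)\le CAh\bigl(Nb^{s'}+1/b\bigr)\le CA/\lambda .
\end{equation}

Suppose that $w\ge1$ and $m\ge2$. Take $A=\sqrt\lambda$, so that $\sqrt\nu\le CA^\gamma$; the bounds \eqref{biases} and \eqref{sizes} hold for all real $A\in[1,1/h]$. Together with \eqref{var} and \eqref{thin}, they give
\[
W_A(x;f_1)\le W_A(x;f_0)+CA^{-\gamma}+CA^{-\gamma-1/4}\sqrt\nu\le CA^{-\gamma}.
\]
So $\|V_A*g_i-f_i\|_\infty\le Cr$ for $i=0,1$. Since $\|V_A*(g_1-g_0)\|_\infty\le CrA^{-\gamma}\sqrt\nu\le Cr$, the required bound follows.

Suppose that $w=0$, and let $V=V^\kappa_{h,N}$. Then $\|V\|_\infty\le Cr\sqrt n$ and $\|V*g_i-f_i\|_\infty\le Cr$. By (N1), $g_0\in B(s',1)$, so \eqref{thin} applies to $g_0$ with $A=1$. It gives $\|V^2*g_0\|_\infty\le Cr^2n/\lambda$. From
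\[
|g_1-g_0|\le2\sqrt{g_0}\,|\sqrt{g_1}-\sqrt{g_0}|+(\sqrt{g_1}-\sqrt{g_0})^2
\]
and $\nu\le C\log n$, we conclude that
\[
\|V*(g_1-g_0)\|_\infty\le Cr\bigl(\sqrt{\nu/\lambda}+\nu/\sqrt n\bigr)\le Cr .
\]
This completes the proof. \qed

\begin{thebibliography}{99}
\small

\bibitem{BG} Belomestny, D. and Goldenshluger, A. (2021). Density deconvolution under general assumptions on the distribution of measurement errors. \emph{Ann. Statist.} \textbf{49} 615--649.

\bibitem{Bir} Birg\'e, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{42} 273--325.

\bibitem{BL} Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. \emph{Ann. Statist.} \textbf{24} 2524--2535.

\bibitem{CL} Cai, T. T. and Low, M. G. (2005). On adaptive estimation of linear functionals. \emph{Ann. Statist.} \textbf{33} 2311--2343.

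\bibitem{CH} Carroll, R. J. and Hall, P. (1988). Optimal rates of convergence for deconvolving a density. \emph{J. Amer. Statist. Assoc.} \textbf{83} 1184--1186.

\bibitem{DGJ} Dattner, I., Goldenshluger, A. and Juditsky, A. (2011). On deconvolution of distribution functions. \emph{Ann. Statist.} \textbf{39} 2477--2501.

\bibitem{DL} Donoho, D. L. and Liu, R. C. (1991). Geometrizing rates of convergence, II. \emph{Ann. Statist.} \textbf{19} 633--667.

\bibitem{Fan} Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. \emph{Ann. Statist.} \textbf{19} 1257--1272.

\bibitem{GV} Ghosal, S. and van der Vaart, A. (2017). \emph{Fundamentals of Nonparametric Bayesian Inference}. Cambridge Univ. Press.

\bibitem{GK} Goldenshluger, A. and Kim, T. (2021). Density deconvolution with non-standard error distributions: rates of convergence and adaptive estimation. arXiv:2101.02491.

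\bibitem{HM} Hall, P. and Meister, A. (2007). A ridge-parameter approach to deconvolution. \emph{Ann. Statist.} \textbf{35} 1535--1558.

\bibitem{JN09} Juditsky, A. and Nemirovski, A. (2009). Nonparametric estimation by convex programming. \emph{Ann. Statist.} \textbf{37} 2278--2300.

\bibitem{JN22} Juditsky, A. and Nemirovski, A. (2021). Aggregating estimates by convex optimization. arXiv:2107.07836.

\bibitem{LeCam} Le Cam, L. (1986). \emph{Asymptotic Methods in Statistical Decision Theory}. Springer, New York.

\bibitem{Lep} Lepski, O. V. (1991). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} \textbf{35} 454--466.

\bibitem{LW1} Lepski, O. V. and Willer, T. (2017). Lower bounds in the convolution structure density model. \emph{Bernoulli} \textbf{23} 884--926.

\bibitem{LW2} Lepski, O. V. and Willer, T. (2019). Oracle inequalities and adaptive estimation in the convolution structure density model. \emph{Ann. Statist.} \textbf{47} 233--287.

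\bibitem{LN} Lounici, K. and Nickl, R. (2011). Global uniform risk bounds for wavelet deconvolution estimators. \emph{Ann. Statist.} \textbf{39} 201--231.

\bibitem{MVS} Ma, T., Verchand, K. A. and Samworth, R. J. (2024). High-probability minimax lower bounds. arXiv:2406.13447.

\bibitem{PW} Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

\bibitem{Reb} Rebelles, G. (2015). Structural adaptive deconvolution under $L_p$-losses. arXiv:1504.06246.

\bibitem{Tsy00} Tsybakov, A. B. (2000). On the best rate of adaptive estimation in some inverse problems. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{330} 835--840.

\bibitem{Tsy} Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer, New York.

\bibitem{VW} van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.

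\end{thebibliography}

\end{document}
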